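# On the computational optimality of inverse regression in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The high dimensional theory of sliced inverse regression (SIR) rests on a coverage condition. When it fails, exhaustive search still recovers the central space from the same number of observations, and one may hope for a practical method that does so too. We show, by polynomial-time reductions from two planted problems, that repeated inverse regression already finds everything that an efficient method can find at these sample sizes. The results hold for each fixed multiple index model with an arbitrarily small amount of noise in its indices, and with standard Gaussian predictors. Without sparsity, a direction missed by the first two inverse moments requires $p^{3/2-o(1)}$ observations, and $p^{2-o(1)}$ if the link is symmetric. This assumes a partitioned planted sparse vector conjecture. With $s$ active predictors, a direction missed by the first inverse moment requires $s^{2-o(1)}$ observations. This assumes a multipartite planted clique conjecture. More generally, if $\lambda$ is the signal seen by SIR, every efficient estimator needs $s^{1-o(1)}\min(s,1/\lambda)$ observations. SIR is therefore optimal link by link, and not only in the minimax sense.

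*Keywords:* dimension reduction, sliced inverse regression, average-case reduction, planted clique, generative exponent.

## 1. Introduction.

For a response $y$ and predictors $x\in\mathbb R^p$, the central space is the smallest subspace $\mathcal S$ such that $y$ and $x$ are independent given $P_{\mathcal S}x$. Its best known estimators use inverse moments. SIR (Li, 1991) uses $\mathbb E[x|y]$, and sliced average variance estimation (Cook and Weisberg, 1991) uses $\mathrm{var}(x|y)$. Lin, Zhao and Liu (2018) proved that SIR is consistent exactly when $p/n\to0$, and that sparsity restores consistency for $p\gg n$. Suppose that $s$ predictors are active and that $\lambda$ is the smallest nonzero eigenvalue of $\mathrm{var}(\mathbb E[x|y])$. The minimax sample size is then of order $s\log(ep/s)/\lambda$ over suitable classes (Lin, Li, Huang and Liu, 2021; Huang, Tian and Lin, 2023). Efficient procedures are given by Lin, Zhao and Liu (2019) and Tan, Shi and Yu (2020).

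These results assume coverage, and their lower bounds are worst case over the link. For a particular link, the inverse moments may be weak or absent although $y$ depends strongly on $x$. A basic question thus remains. When inverse regression breaks down, is there a practical method that does not?

For statistical query and low-degree algorithms, much is known. The generative exponent of Damian, Pillaud-Vivien, Lee and Bruna (2024) is the order of the first informative inverse moment, and it determines the sample size for single index models. Troiani et al. (2024), Diakonikolas et al. (2025) and Damian, Lee and Bruna (2025) treat multiple indices by conditioning on the directions already found, an idea that we borrow. Sparse models are studied by Arpino and Venkataramanan (2023) and Chen et al. (2026). Such bounds do not cover all efficient algorithms, and lattice methods defeat them in some noiseless models (Song, Zadik and Bruna, 2021).

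Reductions cover all efficient algorithms, but the published ones concern special models. Brennan and Bresler (2020) reduce planted clique variants to symmetric mixtures of sparse regressions, and Lou, Bresler and Pananjady (2025) extend this to even links. Both need a signal that vanishes polynomially in $n$. The cryptographic reduction of Song, Zadik and Bruna (2021) needs a link whose frequency grows with $p$.

In this paper we give reductions to a general fixed link, with any number of indices. Under the two conjectures of Section 2.3, they yield the following answers.

* Without sparsity, the central space can be estimated efficiently from $O(p)$ observations if and only if repeated use of the first two inverse moments exhausts it.
* With sparsity, it can be estimated efficiently from $O(s\log p)$ observations if and only if repeated use of the first inverse moment exhausts it.
* For a sparse single index model with $\lambda\ge1/s$, the efficient sample size is $s^{1+o(1)}/\lambda$, however informative the other features of the link may be.

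Both reductions build a table of draws from the inverse regression and let a hidden index select one entry. The table converts the planted instance into Gaussian data precisely when the low order inverse moments carry no signal. Two difficulties arise. Without sparsity, the table must have exact first and second empirical moments while its rows keep a prescribed law. With sparsity, we must remove almost all of the Gaussian noise along a direction that we do not know.

Section 2 gives the notations and hypotheses. Section 3 treats general directions and Section 4 treats sparse ones. Section 5 concludes, and the proofs are in the appendices.

## 2. Preliminaries and notations.

### 2.1. Inverse regression and blind subspaces.

We observe $n$ independent copies of $(x,y)$ from the model
$$x\sim N(0,\Sigma),\qquad z=B^\tau x,\qquad y=f(z,\epsilon),\tag{1}$$
where $B$ is $p\times d$, $B^\tau\Sigma B=I_d$, and the noise $\epsilon$ is independent of $x$. The dimension $d$ is fixed and minimal. The *link* is the conditional law of $y$ given $z$. We call $B$ *$s$-sparse* if it has at most $s$ nonzero rows.

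Let $U\subset\mathbb R^d$ represent the directions already found. Write $z=(z_\perp,z_U)$ in orthonormal coordinates for $U^\perp\oplus U$, and let $\bar y=(y,z_U)$. The signal left for SIR is
$$\lambda(U)=\mathbb E\,\big\|\mathbb E[z_\perp|\bar y]\big\|^2 .$$

**Definition 1.** $U$ is *blind of order one* if $\lambda(U)=0$. It is *blind of order two* if, in addition, $\mathbb E[z_\perp z_\perp^\tau|\bar y]=I$. It is *symmetric* if $(\bar y,z_\perp)$ and $(\bar y,-z_\perp)$ have the same law.

Put $U_0=\{0\}$, and let $U_{t+1}$ be the span of the values of $\mathbb E[z|y,z_{U_t}]$. Thus $U_1$ is the space found by SIR. The sequence increases and stops within $d$ steps at a subspace $U_*$ with $\lambda(U_*)=0$. We call $U_*$ the *SIR closure*.

For $y=z_1+z_2^2+\epsilon$, the closure is the first axis. For $y=1\{z_1>0,z_2>0\}$, it is the diagonal. For $y=\mathrm{sign}(z_1z_2z_3)$, the zero subspace is blind of order two.

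### 2.2. Conditions on the link.

We use one of two conditions.

* **(A1) Noise in the indices.** For some $\sigma\in(0,1)$, we have $y=g(\sqrt{1-\sigma^2}\,z+\sigma\xi',\epsilon)$. Here $g$ is any measurable function and $\xi'\sim N(0,I_d)$ is independent noise.
* **(A2) Additive noise.** We have $y=g(z)+\epsilon$ with nondegenerate Gaussian $\epsilon$. The function $g$ extends holomorphically, with polynomial growth, to a strip $\{\|\mathrm{Im}\,\zeta\|<c\}$.

Any link satisfies (A1) after an arbitrarily small smoothing, and blind subspaces remain blind under this smoothing. If (A1) holds for $\sigma$, it holds for every smaller value. Condition (A2) covers polynomials, sinusoids and networks with one layer of tanh units.

**Remark 1.** Computation aside, no coverage is needed. Let $\Sigma=I$ and fix a link satisfying (A1) or (A2). The law of $y$ given $z$ is continuous in $z$ in total variation. Hence the total variation distance between the models indexed by $B$ and $B'$ is a continuous function of $B^\tau B'$. It is positive when the column spaces differ, since otherwise $y$ would depend only on their intersection. The $s$-sparse models have metric entropy $O(s\log(ep/s))$ at each fixed radius. The minimum distance estimator of Yatracos (1985) is therefore consistent when $s\log(ep/s)/n\to0$.

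### 2.3. Two planted problems.

Algorithms are randomized and use real arithmetic, as is customary for such reductions (see Ma and Wu, 2015, on discretization). They may receive advice of polynomial size, so an estimator may know the link. Our reductions use advice only for tables of draws from the link, which are independent of the planted instance.

**Planted sparse vector.** Let $\beta$ be uniform on the unit sphere of $\mathbb R^q$. Consider $m$ matrices of size $L\times q$,
$$W_i=\big(\sqrt{1-\delta^2}\,v_i+\delta\xi_i\big)\beta^\tau+G_i(I-\beta\beta^\tau),\tag{2}$$
where $\xi_i$ and $G_i$ have independent standard Gaussian entries. In the *signed* version, $v_i=\pm\sqrt L\,e_{j_i}$ with independent uniform signs and positions. In the *centered* version, $v_i=\sqrt L\,e_{j_i}$, and each $W_i$ is observed only after subtracting its column means. Stacked together, the $W_i$ span a random subspace that contains a noisy sparse vector.

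**Conjecture 1.** Fix $\delta,c,\varepsilon\in(0,1)$ and let $L=\lfloor q^c\rfloor$. Suppose that $mL^3\le q^{2-\varepsilon}$ in the signed version, or $mL^2\le q^{3/2-\varepsilon}$ in the centered version. Then every polynomial-time unit vector $\hat\beta$ satisfies $\mathbb E\langle\hat\beta,\beta\rangle^2\to0$.

The problem with independently placed nonzero entries is well studied (Barak, Kelner and Steurer, 2014; Hopkins et al., 2016). The signed threshold above is the one supported by the low-degree bound of Mao and Wein (2021). The centered threshold is its analogue for third moments. Our version places one nonzero entry in each block, and we know of no reduction to it from the independent version.

**Planted clique.** The $N$ vertices of a graph are divided into known parts of sizes $L_1,L_2,\dots$, each at least $N^{1/3}$. Under the null hypothesis, all edges are independent fair coins. Under the alternative, one uniform vertex is chosen from each part and the chosen vertices are joined into a clique. Let $\eta=\sum_a1/L_a$, the expected overlap of two independent cliques.

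**Conjecture 2.** If $\eta\to0$, the two error probabilities of any polynomial-time test have a sum of at least $1-o(1)$.

With $k$ equal parts, $\eta=k^2/N$, and this is the $k$-partite planted clique conjecture of Brennan and Bresler (2020). Their $k$-part bipartite conjecture has two sides, equal parts within each side, and only the edges between the sides observed. We allow general sizes, which is a stronger assumption. Theorem 4 states what the two standard cases give.

**Remark 2.** The low-degree evidence is the same for all sizes. Two independent cliques share at least $j$ vertices with probability at most $\eta^j/j!$. The squared norm of the degree $D$ part of the likelihood ratio is therefore at most $1+\sum_{j\ge2}\eta^j\min(2^{j^2/2},j^{2D})/j!$, which depends on the sizes only through $\eta$.

### 2.4. Further notations.

For a unit vector $\hat b\in\mathbb R^p$, let
$$\mathcal C_U(\hat b)=\|P_{BU^\perp}\hat b\|$$
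be its overlap with the directions not yet found. If no efficient $\hat b$ has a nonvanishing overlap, then no efficient estimator of the central space is consistent, as one sees by applying the bound to a basis of the estimate. The standard normal density is $\varphi$, and $\|v\|_n^2=\|v\|^2/n$. Constants $c$ and $C$ may change from line to line.

## 3. The phase transition for all efficient estimators.

**Theorem 1.** Assume Conjecture 1. Let $\Sigma=I$ and let $B$ be uniformly distributed. Fix a link satisfying (A1), a subspace $U\ne\mathbb R^d$ that is blind of order two, and $\varepsilon>0$. If $n\le p^{3/2-\varepsilon}$, every polynomial-time estimator satisfies
$$\mathbb E\,\mathcal C_U(\hat b)^2\to0 .$$
If $U$ is also symmetric, the same holds for $n\le p^{2-\varepsilon}$, and only the signed version of the conjecture is needed.

The converse is known. Damian, Lee and Bruna (2025) define the generative leap $k^\star$ of a link. They show that $O(p^{1\vee k^\star/2})$ observations suffice to estimate the central space in polynomial time to any fixed accuracy. If no proper subspace is blind of order two, then $k^\star\le2$ by its definition.

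**Corollary 1.** Assume Conjecture 1, let $\Sigma=I$, and fix a link satisfying (A1). The central space can be estimated in polynomial time to every fixed accuracy from $O(p)$ observations if and only if no proper subspace is blind of order two.

Thus the transition at $p/n\to0$ is available to an efficient method only when it is available to first and second order inverse regression. Outside that case the required sample size jumps by a factor of $p^{1/2-o(1)}$ or more.

**Remark 3.** By the same upper bound, the exponent $3/2$ is sharp for every link with $k^\star=3$. The exponent $2$ is sharp when $k^\star=4$ and the blind subspace is symmetric. The smoothed versions of $\mathrm{sign}(z_1z_2z_3)$ and $\mathrm{sign}(z_1z_2z_3z_4)$ are examples.

## 4. Sparse directions in ultra-high dimension.

We first show that the SIR closure is easy to estimate. Let $d_*=\dim U_*$. Appendix C.1 constructs bounded functions $\phi_j(y,w_1,\dots,w_{j-1})$, Lipschitz in $w$ and depending only on the link, such that the vectors
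$$a_j=\mathbb E\big[\phi_j(y,a_1^\tau z,\dots,a_{j-1}^\tau z)\,z\big],\qquad j\le d_*,\tag{3}$$
form a basis of $U_*$. The following procedure iterates the Lasso-SIR idea of Lin, Zhao and Liu (2019).

> **Algorithm 1 (iterated Lasso-SIR).** Let $\omega=C\sqrt{\log p/n}$ with $C$ large. For $j=1,\dots,d_*$:
>
> 1. Set $t_i=\phi_j(y_i,\hat b_1^\tau x_i,\dots,\hat b_{j-1}^\tau x_i)$ for $i\le n$.
> 2. Let $\hat b_j$ minimize $\frac12\|t-Xb\|_n^2+\omega\|b\|_1$.
>
> Return $\hat{\mathcal S}=\mathrm{span}(\hat b_1,\dots,\hat b_{d_*})$.

**Theorem 2.** Fix any link. Let $B$ be $s$-sparse and let $\Sigma$ be unknown, with eigenvalues in a fixed interval $[C_1,C_2]\subset(0,\infty)$. If $p\to\infty$ and $s\log p/n$ is below a small constant, then with probability tending to one
$$\|P_{\hat{\mathcal S}}-P_{BU_*}\|\le C\sqrt{s\log p/n}.$$

The next theorem shows that nothing more can be found. From now on $s\to\infty$ and $s^2\le p\le s^C$. For smaller $p$, one may replace $s$ by $\lfloor\sqrt p\rfloor$.

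**Theorem 3.** Assume Conjecture 2, let $\Sigma=I$, and fix $\varepsilon\in(0,1)$ and $A\ge1$. Suppose that one of the following holds:

* the link satisfies (A1) with $\sigma\ge(\log s)^{-A}$, and may depend on $s$;
* the link is fixed and satisfies (A2).

Let $U\neq\mathbb R^d$ be any subspace, and let
$$n\le s^{1-\varepsilon}\min\{s,\ 1/\lambda(U)\}.\tag{4}$$
Then for every polynomial-time estimator $\hat b$ there are $s$-sparse matrices $B$ such that
$$\mathbb P_B\big(\mathcal C_U(\hat b)>s^{-1/2+\varepsilon}\big)\to0 .$$

Taking $U=U_*$ identifies the part of the central space that is within reach.

**Corollary 2.** Assume Conjecture 2, let $\Sigma=I$, and fix a link satisfying (A1) or (A2). The subspace $BU_*$ can be estimated consistently in polynomial time when $s\log p/n\to0$. No polynomial-time estimator achieves a nonvanishing overlap with $BU_*^\perp$, uniformly over $s$-sparse $B$, when $n\le s^{2-\varepsilon}$.

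Taking $U=\{0\}$ shows that the dependence of SIR on its signal cannot be improved for any individual link.

**Corollary 3.** Let $d=1$ and $\Sigma=I$. Let the links satisfy (A1) with $\sigma\ge(\log s)^{-A}$ and $\lambda=\mathrm{var}(\mathbb E[z|y])\ge1/s$. The Lasso regression of $\mathbb E[z|y]$ on $x$ is consistent for the central space if $n\lambda/(s\log^2p)\to\infty$. Under Conjecture 2, no polynomial-time estimator is uniformly consistent if $n\le s^{1-\varepsilon}/\lambda$.

For example, let $y=\zeta z+\epsilon$, where $\epsilon$ is Gaussian and $\zeta$ is an unobserved sign with mean $\nu\ge s^{-1/2}$. The response is strongly informative for every $\nu$, yet $\lambda\asymp\nu^2$. The efficient sample size is $s^{1+o(1)}/\nu^2$.

The standard cases of Conjecture 2 give nearly the same conclusion.

**Theorem 4.**

(i) Assume Conjecture 2 only for equal parts. Then Theorem 3 holds for links satisfying (A1) with $1-\sigma^2\le(\log s)^{-3}$.

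(ii) Assume only its bipartite case. Then Theorem 3 holds for every fixed link satisfying (A1), provided that $\Sigma$ is unknown, has eigenvalues in $[1,\sigma^{-2}]$, and is chosen together with $B$.

Part (i) improves the signal in earlier reductions from polynomially small to polylogarithmically small. Part (ii) and Theorem 2 give the dichotomy of Corollary 2 under a standard hypothesis, for the usual class of unknown, well conditioned covariance matrices.

**Remark 4.** Unequal parts are used to remove noise along $B$. We generate the active predictors one after another, and each cancels a little of the noise in its predecessors. A dyadic range of them lowers the variance by a factor $1-\Theta(\alpha)$ and adds $O(\alpha^2)$ to $\eta$. Over $\Theta(\log s)$ ranges, with $\alpha$ of order $\log(1/\sigma)/\log s$, the variance falls to $\sigma^2$ while $\eta$ still tends to zero.

## 5. Conclusion.

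Coverage conditions are usually regarded as shortcomings of particular estimators. Our results indicate that, once the estimators are iterated, these conditions mark the limit of efficient estimation at the optimal sample size. Two inverse moments suffice without sparsity, and one suffices with it.

The reductions are unconditional, while the lower bounds depend on Conjectures 1 and 2. We do not know whether these follow from their unpartitioned versions. We also do not reach the exponents $p^{k^\star/2}$ for $k^\star\ge5$, or sparse exponents above two, which restricted models of computation predict.

# Appendices

## A. The key lemmas.

Fix $U\ne\mathbb R^d$ and let $d'=\dim U^\perp$. Under (A1), put $\theta=1-\sigma^2$ and $u=\sqrt\theta(\sqrt\theta z+\sigma\xi')$. Then $u\sim N(0,\theta I)$, and $z-u$ is Gaussian and independent of $(u,y)$. Hence
$$z_\perp=u_\perp+\sigma\xi,\qquad \xi\sim N(0,I_{d'})\ \text{independent of }(u_\perp,\bar y).\tag{A.1}$$

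Both reductions draw $\bar y_1,\dots,\bar y_n$ themselves. They then construct vectors $x_i^1,\dots,x_i^{d'}$ with the following property, for unknown unit vectors $\beta^1,\dots,\beta^{d'}$.

**(P)** The observations are independent. Given $\bar y_i$, the vector $(\langle\beta^\ell,x_i^\ell\rangle)_{\ell\le d'}$ has the law of $z_\perp$ given $\bar y_i$. The components of the $x_i^\ell$ orthogonal to $\beta^\ell$ are standard Gaussian and independent of everything else.

Concatenate the $x_i^\ell$, append $z_{U,i}$, and pad with independent $N(0,1)$ coordinates. The result is an exact sample from (1) with $\Sigma=I$, in which the $\beta^\ell$ span $BU^\perp$.

### A.1. Tables with exact moments.

The first lemma is an approximate form of complete mixability (Wang and Wang, 2011), for two moments at once.

**Lemma 1.** Let $\pi$ be a law on $\mathbb R^d$ with mean zero, identity covariance and $\int e^{\|w\|^2/4}d\pi\le q^3$. Suppose that its density is at least a constant $c_0>0$ on the ball of radius $1+\sqrt{2d+6}$. Let $L=\lfloor q^c\rfloor$. For large $q$ there is a random $L\times d$ matrix $\Omega$ with
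$$\Omega^\tau\mathbf 1=0,\qquad\Omega^\tau\Omega=LI,$$
such that a uniformly chosen row can be coupled with $w\sim\pi$ to lie within $q^{-4}$ of it with probability at least $1-q^{-4}$.

*Proof.* Let $\Phi(w)=(w,ww^\tau-I)$. It takes values in a Euclidean space with an orthonormal basis $e_1,\dots,e_D$. We want the values of $\Phi$ over the rows to sum to zero.

*Packets.* Let $m_0=d+3$. Given $e=(e',e'')$ with $\|e\|\le1$, put $a=e'/m_0$ and $S=I+e''/m_0-aa^\tau$. The eigenvalues of $S$ lie in $[1/2,2]$. Let $o_1,\dots,o_{m_0}$ be the rows of a uniform $m_0\times d$ orthonormal frame orthogonal to $\mathbf 1$. The $m_0$ points $a+\sqrt{m_0}\,S^{1/2}o_j$ form a *packet of total $e$*, and their values of $\Phi$ sum exactly to $e$.

Each $o_j$ is a multiple of the projection onto $\mathbb R^d$ of a uniform point on the unit sphere of $\mathbb R^{d+2}$. It is therefore uniform on a ball. So each point of a packet has a bounded density supported in the ball of the lemma.

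*The rows.* Let $K=\lceil L^{2/3}\rceil$ and $h_t=(2/K)^t$. Choose a constant $T$ with $h_T\le q^{-6}$. For each $t\in\{0,\dots,T\}$ and $\iota\le D$ we shall use $K$ packets of total $\pm h_te_\iota$. They supply $L'=O(L^{2/3})$ rows.

Let $\nu$ be the equal mixture of the laws of their points, with both signs equally weighted. Then $\int\Phi\,d\nu=0$. The lower bound on the density shows that
$$\pi'=(L\pi-L'\nu)/(L-L')$$
is a probability law, with $\pi'\le2\pi$ and $\int\Phi\,d\pi'=0$. Draw the other $L-L'$ rows independently from $\pi'$, and let $\Delta$ be the sum of their values of $\Phi$.

The summands have subexponential norm $O(\log q)$. By Bernstein's inequality, all coordinates of $\Delta$ are at most $K$ in absolute value, except on an event whose probability is smaller than any power of $q$. On that event replace $\Delta$ by zero. By the Cauchy–Schwarz inequality, this changes its mean by less than any power of $q$.

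*Cancelling $\Delta$.* Treat each coordinate $\iota$ separately. At stage $t$ its residual $\rho$ satisfies $|\rho|\le Kh_t$. Round $(K-\rho/h_t)/2$ at random, without bias, to an adjacent integer $N_+\in[0,K]$. Add $N_+$ packets of total $h_te_\iota$ and $K-N_+$ packets of total $-h_te_\iota$. The new residual has conditional mean zero and absolute value at most $2h_t=Kh_{t+1}$.

It follows that $\mathbb EN_+=K/2$ at every stage, up to a negligible error at stage zero. The expected empirical law of the packet rows is thus $\nu$, and that of all rows is $\pi$, up to less than any power of $q$ in total variation.

Outside the exceptional event, the final residual is $O(q^{-6})$ and the rows have norm $O(\sqrt L)$. Centering and whitening the matrix then moves each row by $O(q^{-6})$. On the exceptional event, use any matrix that satisfies the constraints. ∎

### A.2. Sequential planting.

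Let $\kappa=\varepsilon/10$. Assume (A1) and (4), with $\sigma\ge(\log s)^{-A}$ and $\theta\ge(\log s)^{-3}$. In this subsection $\lesssim$ hides powers of $\log s$.

Let $r=\lceil6/\kappa\rceil$. There are a constant $\mu>0$ and a function $\psi$ with $|\psi|\le1$ such that $(1+\psi)\varphi$ is a probability density with the same first $r$ moments as $N(\mu,1)$. Indeed, take $\psi$ to be a polynomial of degree $r$ on $[-1,1]$ and zero elsewhere. The $r+1$ moment equations form a nonsingular linear system whose right side tends to zero with $\mu$.

Take weights $\beta_1,\dots,\beta_k>0$ with $\sum_a\beta_a^2=1$, and define
$$r_a=1-\theta\sum_{b\le a}\beta_b^2,\qquad c_a=\frac{\beta_a}{r_{a-1}},\qquad\tau_a=\theta\beta_ac_a=1-\frac{r_a}{r_{a-1}} .$$
Let $h=\lceil\min\{s^{1-4\kappa},\theta/\lambda(U)\}\rceil$ and $k_*=\lceil n/h\rceil$. By (4) and $\lambda(U)\le d\theta$,
$$n\le s^{2-10\kappa},\qquad k_*\le2s^{1-6\kappa},\qquad h\lambda(U)\le(d+1)\theta.\tag{A.2}$$

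The graph has the following parts:

* *column parts* $V_a^\ell$ of size $L_a$, for $a\le k$ and $\ell\le d'$;
* *table parts* $T_1,\dots,T_{k_*}$ of size $L_0$;
* two more parts, $V_\circ$ and $V_\dagger$, of size $L_0$.

We require three conditions.

* **(K1)** $\theta^2c_a^2\sum_{b<a}L_b\beta_b^2\le\mu^2/16$ for all $a$.
* **(K2)** $\theta L_0(\log s)^2\max_ac_a^2\to0$.
* **(K3)** $k\le s^{1-\kappa}$, $\max_a\beta_a^2\le Cs^{-1+2\kappa}$, and all part sizes lie in $[s^{1-3\kappa}/2,\ s]$.

The coordinates of $x_i^\ell$ are indexed by the vertices of $\bigcup_aV_a^\ell$. Let $\beta^\ell$ have entry $\beta_a$ at the planted vertex of $V_a^\ell$, and zero elsewhere. By (K3), the resulting $B$ is $s$-sparse and needs at most $s^2$ coordinates.

**Lemma 2.** Assume (K1)–(K3). There is a polynomial-time map that takes the graph and the planted vertex of $V_\circ$, does not read the edges at $V_\dagger$, and has the following property. Uniformly over the planted vertices, its output is within $o(1)$ in total variation of a sample satisfying (P).

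The conversion of edges into Gaussian variables, and the use of a matrix to reshape a planted indicator, follow Ma and Wu (2015) and Brennan and Bresler (2020). The additional ingredients are the random tables, the sequential construction, and moment matching to keep $\mu$ constant.

*Proof.* Condition on the planted vertices.

**Step 1: tables.** Split $\{1,\dots,n\}$ into groups $I_1,\dots,I_{k_*}$ of size at most $h$. For each $w\in T_J$ and $i\in I_J$, independently draw $(R_w^\ell(i))_{\ell\le d'}$ from the law of $u_\perp$ given $\bar y_i$. Set $R_w^\ell(i)=0$ for $i\notin I_J$.

Let $R^\ell$ be the matrix with columns $R_w^\ell$, and let $u^\ell\in\mathbb R^n$ be the sum of its planted columns. The pairs $(\bar y_i,(u^\ell_i)_\ell)$ are independent copies of $(\bar y,u_\perp)$. We claim that with probability $1-o(1)$,
$$\|R^\ell\|^2\le C\theta L_0\log^2s,\qquad\max_w\|R_w^\ell\|^2\lesssim h.\tag{A.3}$$

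Each drawn entry is marginally $N(0,\theta)$, so a union bound gives the second inequality. For the first, Markov's inequality shows that with probability $1-o(1)$, all $i$ satisfy
$$\mathbb E\big[\exp(R_w^\ell(i)^2/4\theta)\,\big|\,\bar y_i\big]\le s^3 .$$
By Jensen's inequality, the entries then have conditional sub-Gaussian norm $O(\sqrt{\theta\log s})$, and their conditional means satisfy $m_i^2\le12\theta\log s$.

The matrix $R^\ell$ is block diagonal. An $h\times L_0$ matrix with independent centered entries of sub-Gaussian norm at most $K$ has norm at most $CK(\sqrt h+\sqrt{L_0}+t)$, with probability at least $1-2e^{-t^2}$ (Vershynin, 2018, Theorem 4.4.5). Taking $t=\sqrt{L_0}$ bounds the centered part of each block.

The mean part has squared norm $L_0\sum_{i\in I_J}m_i^2$. The terms of this sum, truncated at $12\theta\log s$, are independent, and their total expectation is at most $h\lambda(U)\le(d+1)\theta$. Chernoff's bound makes the sum at most $C\theta\log^2s$ with probability $1-s^{-3}$. This proves (A.3).

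**Step 2: the ideal columns.** Fix $\ell$ and drop it from the notation. We assign a vector $X_v\in\mathbb R^n$ to each column vertex, treating $V_1,V_2,\dots$ in order. Ideally the vectors within a part are conditionally independent, and the unplanted ones are $N(0,I_n)$. The planted one, $Y_a$, should have the conditional law
$$N\Big(c_a\Big(u-\theta\sum_{b<a}\beta_bY_b\Big),\ (1-\tau_a)I_n\Big).\tag{A.4}$$

Under (A.4), the rows of $(Y_1,\dots,Y_k)$ are independent given $u$, with laws $N(u_i\beta,\ I-\theta\beta\beta^\tau)$. To check this, let $Z\sim N(0,I-\theta\beta\beta^\tau)$. Its first $a$ coordinates have precision matrix $I+\theta\beta_{\le a}\beta_{\le a}^\tau/r_a$. Given its predecessors, $Z_a$ therefore has variance $r_a/r_{a-1}$ and mean $-\theta c_a\sum_{b<a}\beta_bZ_b$. Substituting $Z_b=Y_b(i)-u_i\beta_b$ gives (A.4).

By (A.1), the ideal columns satisfy (P). In particular, their joint unconditional law is that of a matrix $X$ with independent $N(0,1)$ entries.

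**Step 3: Gaussian variables from edges.** For each pair $(v,w)$ that we use, draw $\gamma_{vw}$ from $(1+\psi)\varphi$ if the edge is present, and from $(1-\psi)\varphi$ otherwise. These variables are independent. They are exactly $N(0,1)$ unless both vertices are planted.

We also need a slight change of variance. For $v\in V_a$, let $F$ be the density of $N(0,(1-4\tau_a)I_n)$ relative to $N(0,I_n)$. Let $Q_1$ be the former law conditioned on $F\le3/2$. Under that former law,
$$\log F\le2\tau_a(n-\chi_n^2)+8n\tau_a^2 .$$
Since $n\tau_a^2\lesssim s^{-6\kappa}$, the conditioning removes mass at most $\exp(-c/(n\tau_a^2))$. Hence $Q_0=2N(0,I_n)-Q_1$ is a probability law.

Draw $g_v$ from $Q_1$ if $v$ is adjacent to the planted vertex of $V_\circ$, and from $Q_0$ otherwise. Then $g_v\sim N(0,I_n)$ for unplanted $v$, and $g_v\sim Q_1$ for planted $v$.

**Step 4: the actual columns.** At stage $a$, define
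$$p_w=\mu^{-1}c_aR_w\quad(w\text{ a table vertex}),\qquad p_w=-\mu^{-1}\theta c_a\beta_bX_w\quad(w\in V_b,\ b<a),$$
and let $M=\sum_wp_wp_w^\tau$. If $\|M\|>1/2$, output independent Gaussian columns. Otherwise, for $v\in V_a$ put
$$X_v=\sum_w\gamma_{vw}p_w+\tfrac12g_v+\big(\tfrac34I-M\big)^{1/2}g_v',\tag{A.5}$$
with fresh $g_v'\sim N(0,I_n)$. No edge used at this stage has been used before.

Given the past, the columns (A.5) are independent and the unplanted ones are exactly $N(0,I_n)$. For planted $v$, suppose that we replace $g_v$ by an $N(0,(1-4\tau_a)I_n)$ vector, and each $\gamma_{vw}$ with planted $w$ by an $N(\mu,1)$ variable. The law of (A.5) then becomes exactly (A.4).

**Step 5: total variation.** Call the past *good* if $\|M\|\le1/2$ and $\|p_w\|\le s^{-\kappa/2}$ for all $w$. For a good past, the last term of (A.5) has covariance at least $I/4$. By Lemma 3 in Appendix D, each replacement of a $\gamma_{vw}$ costs $O(s^{-\kappa(r+1)/2})=O(s^{-3})$ in total variation. There are $O(s^2)$ replacements over all stages. The replacements of the $g_v$ cost $o(1)$ in total.

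By coupling the two constructions stage by stage, it remains to show that all pasts are good with probability $1-o(1)$ under the *ideal* law. Let $D$ be diagonal, with entry $\theta c_a\beta_b$ at each $w\in V_b$ with $b<a$, and zero elsewhere. Then
$$\|M\|\le\mu^{-2}\big(\|XD\|^2+c_a^2\|R\|^2\big).$$
The second term is $o(1)$ by (A.3) and (K2). For the first, Chevet's inequality and Gaussian concentration give
$$\|XD\|\le\|D\|_F+(\sqrt n+t)\|D\|$$
with probability at least $1-e^{-t^2/2}$. Take $t=s^{1-5\kappa}$. We have $\|D\|_F\le\mu/4$ by (K1), and $\|D\|\lesssim s^{-1+2\kappa}$ by (K3). Thus $\|M\|\le1/16+o(1)$.

Finally, $\|p_w\|\lesssim s^{-3\kappa}$ for column vertices by (A.2), and $\|p_w\|\lesssim s^{-\kappa}$ for table vertices by (A.3). A union bound over the stages completes the proof. ∎

## B. Proof of Theorem 1.

Put $\delta=\sigma/\sqrt2$. Splitting the noise in (A.1) into two independent halves, write
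$$z_\perp=\sqrt{1-\delta^2}\,w+\delta\xi_2,\qquad \sqrt{1-\delta^2}\,w=u_\perp+\delta\xi_1 .$$
Let $\pi_i$ be the law of $w$ given $\bar y_i$. We check the hypotheses of Lemma 1, in dimension $d'$.

Since $U$ is blind of order two, $\pi_i$ has mean zero and identity covariance. Given $\bar y_i$, the vector $u_\perp$ has norm at most $\sqrt{2d}$ with probability at least $1/2$. Because of the term $\delta\xi_1$, the density of $\pi_i$ is bounded below on each fixed ball, uniformly in $\bar y_i$.

Let $q=\lfloor p/d\rfloor-1$ and $L=\lfloor q^{\varepsilon/10}\rfloor$. Marginally $w$ is standard Gaussian. By Markov's inequality, $\int e^{\|w\|^2/4}d\pi_i\le q^3$ for all $i\le n$ with probability $1-O(n/q^3)$.

Take a centered instance of (2) with $m=n$. Independently for each $i$, draw the table $\Omega_i$ of Lemma 1 for $\pi_i$. Let $x_i^1,\dots,x_i^{d'}$ be the columns of
$$L^{-1/2}\,W_i^\tau\Omega_i .$$
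This matrix can be computed from the centered data because $\Omega_i^\tau\mathbf 1=0$.

The matrix $L^{-1/2}\Omega_i$ has orthonormal columns. Hence the components of the $x_i^\ell$ orthogonal to $\beta$ are independent standard Gaussian vectors, independent of everything else. Their inner products with $\beta$ form the vector
$$\sqrt{1-\delta^2}\,\Omega_i^\tau e_{j_i}+\delta\xi_i'',\qquad\xi_i''\sim N(0,I_{d'})\text{ independent}.$$
The position $j_i$ is uniform. By Lemma 1, this vector is within $O(q^{-4})$ in total variation of the law of $z_\perp$ given $\bar y_i$. Summing over $i$, property (P) holds up to $o(1)$, with every $\beta^\ell$ equal to $\beta$.

Apply a uniform rotation of $\mathbb R^p$, which makes $B$ uniform. Run the estimator and rotate its output back. If $\hat b^\ell$ denotes its $\ell$-th block, then
$$\mathcal C_U(\hat b)^2=\sum_\ell\langle\hat b^\ell,\beta\rangle^2 .$$
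Let $\hat\beta$ be a uniformly chosen block, normalized. Then $\mathbb E\langle\hat\beta,\beta\rangle^2\ge\mathbb E\,\mathcal C_U(\hat b)^2/d-o(1)$. For $n\le p^{3/2-\varepsilon}$ we have $nL^2\le q^{3/2-\varepsilon/2}$, so Conjecture 1 proves the first claim.

If $U$ is symmetric, then so is each $\pi_i$, as characteristic functions show. The random sign in the signed version then leaves the output law unchanged. For $n\le p^{2-\varepsilon}$ we have $nL^3\le q^{2-\varepsilon/2}$, which proves the second claim. ∎

## C. Proofs of the results in Section 4.

### C.1. Proof of Theorem 2.

We first construct the functions in (3). Suppose that $a_1,\dots,a_{j-1}$ are linearly independent and span $W\subset U_*$. If $\lambda(W)=0$, induction on $t$ and the tower property give $U_t\subset W$ for all $t$, so $W=U_*$.

Otherwise $\lambda(W)>0$. Bounded functions that are Lipschitz in $w$ are dense in $L^2$, so some $\phi_j$ gives $a_j\notin W$. This $\phi_j$ is a function of $(y,z_{U_*})$, and $\lambda(U_*)=0$. Hence $a_j\in U_*$.

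Let $b_j=Ba_j$, which is $s$-sparse. Since $\mathbb E[x|z]=\Sigma Bz$, the residual
$$\rho=\phi_j(y,b_1^\tau x,\dots,b_{j-1}^\tau x)-b_j^\tau x$$
is uncorrelated with $x$. It is also sub-Gaussian. By Bernstein's inequality, the vector of residuals satisfies $\|X^\tau\rho/n\|_\infty\le\omega/2$ with probability tending to one.

The response in Algorithm 1 is $t=Xb_j+\rho+e$. By the Lipschitz property, $\|e\|_n\le C\sum_{i<j}\|X(\hat b_i-b_i)\|_n$. Assume inductively that $\|e\|_n^2\le Cs\omega^2$. For $\Delta=\hat b_j-b_j$, comparing the objective at $\hat b_j$ and $b_j$ gives
$$\tfrac14\|X\Delta\|_n^2+\tfrac\omega2\|\Delta\|_1\le2\omega\sqrt s\,\|\Delta\|+\|e\|_n^2 .\tag{C.1}$$
By Theorem 1 of Raskutti, Wainwright and Yu (2010), with probability tending to one every $\Delta$ satisfies
$$\|X\Delta\|_n\ge\tfrac14\|\Sigma^{1/2}\Delta\|-9\max_i\Sigma_{ii}^{1/2}\sqrt{\log p/n}\,\|\Delta\|_1 .$$
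Hence $\|\Delta\|\le C\|X\Delta\|_n+C\omega\|\Delta\|_1$. Insert this in (C.1), and absorb the $\ell_1$ term using that $\sqrt s\,\omega$ is small. We obtain
$$\|X\Delta\|_n^2+\omega\|\Delta\|_1\le Cs\omega^2,\qquad\|\Delta\|\le C\sqrt s\,\omega .$$
This closes the induction. The matrix $(b_1,\dots,b_{d_*})$ has its smallest singular value bounded below, and the theorem follows. ∎

### C.2. Proof of Theorem 3.

By Lemma 4 in Appendix D, and after a slight decrease of $\varepsilon$, it suffices to treat (A1). We may take $\sigma=(\log s)^{-A}$.

**Choice of the weights.** Let $k_0=\lfloor s^{1-2\kappa}\rfloor$, $K=\lfloor s^{1-\kappa}\rfloor$, $k=K-k_0$ and $\bar a=k_0+a$. Put
$$\alpha=\frac{\log\sigma^{-2}}{\log(K/k_0)},\qquad r_a=(k_0/\bar a)^\alpha,\qquad\beta_a^2=\frac{r_{a-1}-r_a}{\theta}.$$
Since $r_0=1$ and $r_k=\sigma^2$, the squared weights sum to one. Also $\alpha\to0$ and $\tau_a\le2\alpha/\bar a$. Choose
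$$\Gamma=\frac{\mu^2}{400\alpha^2},\qquad L_a=\lceil\Gamma\bar a\rceil,\qquad L_0=\lfloor s^{1-3\kappa}\rfloor .$$
Conditions (K2) and (K3) are immediate. For (K1), note that $\theta^2c_a^2\beta_b^2=\tau_a\tau_b\,r_{b-1}/r_{a-1}$ and $r_{b-1}/r_{a-1}\le(2\bar a/\bar b)^{1/2}$. Therefore
$$\theta^2c_a^2\sum_{b<a}L_b\beta_b^2\le\frac{8\Gamma\alpha^2}{\bar a}\sum_{b<a}\Big(\frac{2\bar a}{\bar b}\Big)^{1/2}\le23\,\Gamma\alpha^2\le\frac{\mu^2}{16}.$$
By (A.2), the overlap parameter of the graph satisfies
$$\eta\le\frac{d\log(K/k_0)}{\Gamma}+\frac{k_*+2}{L_0}=O\Big(\frac{(\log\log s)^2}{\log s}\Big)\to0 .$$
There are at most $s^2$ vertices, and by (K3) every part has size at least $N^{1/3}$. So Conjecture 2 applies.

**The test.** For each vertex of $V_\circ$, run the map of Lemma 2 as if that vertex were planted, and apply the estimator. Let $A_{wv}=\pm1$ encode the edges. Reject the null hypothesis if some run and some $w\in V_\dagger$ give
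$$\sum_{v\text{ a column vertex}}A_{wv}\,|\hat b_v|\ge\log s.\tag{C.2}$$
This takes polynomial time.

Under the null hypothesis, the signs in (C.2) are independent of $\hat b$. By Hoeffding's inequality, the rejection probability is at most $s^2\exp(-(\log s)^2/2)\to0$.

Under the alternative, take the planted vertices of $V_\circ$ and $V_\dagger$. The unplanted column vertices contribute a centered sum with variance at most one. The planted ones contribute
$$\sum_{v\text{ planted}}|\hat b_v|\ge\frac{\mathcal C_U(\hat b)}{\max_a\beta_a}\ge c\,s^{1/2-\kappa}\,\mathcal C_U(\hat b).$$
If $\mathcal C_U(\hat b)>s^{-1/2+\varepsilon}$, this is much larger than $\log s$.

By Lemma 2, the power of the test is at least the average of $\mathbb P_B(\mathcal C_U(\hat b)>s^{-1/2+\varepsilon})$ over the planted vertices, minus $o(1)$. Conjecture 2 forces this average to tend to zero. Choose $B$ for which the probability is at most the average. ∎

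### C.3. Proof of Theorem 4.

In both parts take $k=\lfloor s^{1-\kappa}\rfloor$ and $\beta_a^2=1/k$.

(i) We may assume that $\theta=(\log s)^{-3}$. Give every part the size $L=\lceil k\sqrt{\log s}\rceil$. Then $c_a^2\le4/k$. The left side of (K1) is $O(\theta^2L/k)$, and the quantity in (K2) is $O((\log s)^{-1/2})$. Condition (K3) holds, and $\eta=O((\log s)^{-1/2})$. The test (C.2) applies unchanged.

(ii) Take $L_a=s$ and $L_0=\lfloor s^{1-3\kappa}\rfloor$. Put the column parts on one side, and the table parts and $V_\dagger$ on the other. Omit $V_\circ$. Then $\eta=O(s^{-\kappa})$.

In (A.5), use only the table vertices, with $p_w=\mu^{-1}\sigma^{-1}\beta_aR_w$, and let every $g_v$ be standard Gaussian. By (A.3), all pasts are good with probability $1-o(1)$. Steps 4 and 5 show that the output is within $o(1)$ of
$$x_i^\ell=\sigma^{-1}u_i^\ell\beta^\ell+g_i^\ell,\qquad g_i^\ell\sim N(0,I)\text{ independent}.$$
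This vector is marginally Gaussian with covariance $I+(\sigma^{-2}-1)\beta^\ell\beta^{\ell\tau}$. Its component orthogonal to $\beta^\ell$ is independent noise, and
$$\langle\sigma\beta^\ell,x_i^\ell\rangle=u_i^\ell+\sigma\langle\beta^\ell,g_i^\ell\rangle .$$
By (A.1), we have a sample from (1) in which the $\sigma\beta^\ell$ are the columns of $B$ along $U^\perp$. The test (C.2) uses only edges between the two sides, and the proof ends as before. ∎

### C.4. Proof of Corollary 3.

The lower bound is Theorem 3 with $U=\{0\}$. For the upper bound, let $\phi=\mathbb E[z|y]/\sqrt\lambda$ and $\rho=\phi-\sqrt\lambda\,z$. Then $\mathbb E[z\rho]=0$ and $\mathbb E\rho^2\le1$. Take $\omega=\log p/\sqrt n$.

The component of $x$ orthogonal to $B$ is independent of $\rho$. Its contribution to $\|X^\tau\rho/n\|_\infty$ is therefore $O_P(\sqrt{\log p/n})$.

For the component along $B$, split the expectation at $z^2=8\log s$ and use $\lambda\ge1/s$. This gives $\mathbb E[z^2\rho^2]\le C\log s$, so that component also contributes $O_P(\sqrt{\log p/n})$.

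Both contributions are $o_P(\omega)$. The argument from (C.1), with $e=0$, gives $\|\hat b-\sqrt\lambda B\|\le C\sqrt s\,\omega=o(\sqrt\lambda)$. ∎

## D. Assisting lemmas.

**Lemma 3.** Let $\gamma$ and $\gamma'$ have the same first $r$ moments, and absolute moments of order $r+1$ at most $C$. Let $G$ be an independent Gaussian vector with covariance at least $I/4$. For every vector $v$, the total variation distance between $\gamma v+G$ and $\gamma'v+G$ is at most $C'\|v\|^{r+1}$.

*Proof.* By removing an independent Gaussian summand and rotating, we may take $G\sim N(0,1/4)$ in one dimension. Expand $t\mapsto\varphi(\cdot-t)$ in $L^1$ to order $r$. The remainder has norm at most $|t|^{r+1}\|\varphi^{(r+1)}\|_1/(r+1)!$, and the polynomial terms have equal expectations. ∎

The last lemma is a deconvolution argument, related in spirit to the kernels of Lou, Bresler and Pananjady (2025).

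**Lemma 4.** Fix a link satisfying (A2). There is $A$ such that, for large $s$, the law of $(z,y)$ is within $s^{-10}$ in total variation of one satisfying (A1) with $\sigma=(\log s)^{-A}$. The signal of the new law satisfies $\tilde\lambda(U)\le\lambda(U)+4s^{-9}$.

*Proof.* Rescale so that $\epsilon\sim N(0,1)$. Put $\ell=\log s$ and $\varsigma=\sigma/\sqrt\theta$. On the set $\{\|\mathrm{Re}\,\zeta\|\le2\ell,\ \|\mathrm{Im}\,\zeta\|\le\varsigma\ell\}$, Cauchy's estimates give $|g|,\|\nabla g\|\le M=\ell^C$, where $C\ge1$ does not depend on $A\ge2$. For $|y|\le2M$ and $A$ large, it follows that on this set
$$\big|\varphi(y-g(\zeta))/\varphi(y-g(\mathrm{Re}\,\zeta))-1\big|\le1/2 .\tag{D.1}$$
Let $\xi_1,\xi_2$ be independent $N(0,I_d)$ vectors. For $\|v\|\le2\ell$ and $|y|\le2M$, define
$$k(y|v)=\mathrm{Re}\ \mathbb E\big[\varphi(y-g(v+i\varsigma\xi_2))\,1\{\|\xi_2\|\le\ell\}\big],$$
and put $k=0$ otherwise. By (D.1), $k\ge0$. Since $\int\varphi(y-w)\,dy=1$ for complex $w$, we have $\int k(y|v)\,dy=1+O(e^{-\ell^2/3})$ for $\|v\|\le2\ell$.

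Let $\|z\|\le\ell$ and $E=\{\|\xi_1\|^2+\|\xi_2\|^2\le\ell^2\}$. On $E$, the law of $\xi_1+i\xi_2$ is invariant under multiplication by unit complex numbers. The mean value property gives
$$\mathbb E\big[\varphi(y-g(z+\varsigma\xi_1+i\varsigma\xi_2))\,1_E\big]=\varphi(y-g(z))\,\mathbb P(E).$$
Using (D.1) outside $E$, we obtain
$$\int\big|\mathbb E\,k(y|z+\varsigma\xi_1)-\varphi(y-g(z))\big|\,dy\le3\mathbb P(E^c)+\mathbb P(|\epsilon|>M)=O(e^{-\ell^2/3}).$$
Now draw $y$ from the normalized density $k(\cdot|z+\varsigma\xi_1)$, with an arbitrary choice when $\|z+\varsigma\xi_1\|>2\ell$. This link satisfies (A1) and is within $s^{-10}$ of the original.

For the signal, let $\tilde m=\tilde{\mathbb E}[z_\perp|\bar y]$, $\phi=\tilde m\,1\{\|\tilde m\|\le\ell\}$ and $S=\tilde{\mathbb E}\|\phi\|^2$. Since $\tilde m$ is sub-Gaussian, $\tilde\lambda(U)\le S+s^{-9}$. Also $\tilde{\mathbb E}\langle\phi,z_\perp\rangle=S$. Passing to the original law changes each of these two expectations by at most $s^{-9}$. Thus
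$$S-s^{-9}\le\mathbb E\langle\phi,z_\perp\rangle\le\tfrac12\big(\mathbb E\|\phi\|^2+\lambda(U)\big)\le\tfrac12\big(S+s^{-9}+\lambda(U)\big),$$
which gives $S\le\lambda(U)+3s^{-9}$. ∎
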